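\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\EF}{\ensuremath{\mathrm{EF1P}_g^c}}
\newcommand{\EQ}{\ensuremath{\mathrm{EQ1P}_g^c}}

\title{Approximately Envy-free and Equitable Allocations\\ of a Path without Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of a path of indivisible items into connected bundles, among agents whose valuations may be non-monotone but are all non-negative or all non-positive. Bil\`o, Loebl and Vinci proved that envy-freeness and equitability can each be achieved {\em up to one good and one chore}, the latter in polynomial time. We give a short proof of their theorem at full strength. It uses no fractional bundles and no rounding procedure, and its only fixed-point tool is the classical Sperner's Lemma. We apply that lemma to the barycentric subdivision of the standard triangulation on the integral partitions of the path. Each full-dimensional simplex of the subdivision has exactly one integral partition among its vertices, and if the simplex is fully colored, that partition is fair. The existence of connected EF1 allocations for monotone goods and for monotone chores follows as a special case.
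\end{abstract}

\section{Introduction}
{\em Fair division} asks how to share resources among agents who value them differently. Two standard goals are {\em envy-freeness}, under which nobody prefers another agent's bundle to her own, and {\em equitability}, under which all agents derive the same value from their own bundles. Indivisible items can make both goals unattainable, so one allows a few items to be ignored whenever two bundles are compared. Ignoring one item in total gives the notions EF1 and EQ1. Ignoring one item in each of the two bundles gives fairness {\em up to one good and one chore}, which is suited to non-monotone valuations.

When the items lie on a path, as time slots do, it is natural to require that bundles be connected and that only their end items be ignored. The resulting up-to-one-good-and-one-chore notions are denoted by \EF{} and \EQ. The main result of Bil\`o, Loebl and Vinci \cite[Theorems 3.3--3.5, 4.2 and 4.3]{BLV} is the following.

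\begin{maintheorem}
Suppose that $m$ items lie on a path, and that the valuations of the $n$ agents are all non-negative or all non-positive. Then:
\begin{enumerate}
\item[(a)] a connected \EF{} allocation exists;
\item[(b)] a connected \EQ{} allocation exists, for any prescribed left-to-right order of the agents;
\item[(c)] an allocation as in (b) can be computed in time $O(n^2m^4)$.
\end{enumerate}
\end{maintheorem}

Their proof cuts every item into thirds and defines {\em virtual valuations} on the resulting fractional bundles. It then finds a fully-colored simplex and rounds it by a sequential procedure with nine cases (thirteen with sub-cases). Four Sperner-type statements are used: the classical lemma, its generalization by Bapat \cite{Bapat}, and two multi-coloring variants proved for non-positive valuations.

\subsubsection*{Our Contribution}
We prove the Main Theorem with no rounding step, and with the classical Sperner's Lemma in place of all four statements.

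The proof rests on one observation. Take two integral partitions that are adjacent in Kuhn's triangulation. Their $j$-th bundles become equal after deleting at most one end item from each. Consequently, for every face of the triangulation, an agent can name a single number that is her value for the $j$-th bundle, up to one end item, at {\em all} vertices of that face (Lemma~\ref{lem:sandwich}). We therefore color faces rather than vertices. Sperner's Lemma returns a nested chain of faces, and the vertex they all share is the desired partition (Lemma~\ref{lem:chain}). The sign of the valuations matters only for the boundary condition.

\paragraph{Further Related Work.}
For monotone goods, Bil\`o et al.~\cite{BCF} obtained connected EF1 allocations for up to four agents, and Igarashi \cite{Iga} for any number of agents. Sun and Li \cite{SL}, independently of \cite{BLV}, settled monotone chores. Misra et al.~\cite{MSVV} computed connected EQ1 allocations of monotone goods, and Hosseini et al.~\cite{HHSY} obtained EQ1 allocations for non-negative valuations without connectivity.

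Dupr\'e la Tour and Igarashi \cite{DI} transfer theorems on divisible resources to indivisible items by rounding continuous divisions.\footnote{Our description of \cite{DI} relies on excerpts and on the account in \cite{CDDS}; we did not have its full text.} Their results reach valuations of arbitrary sign when the agents are identical or their number is a prime power. Cookson et al.~\cite{CDDS} obtain balanced allocations in the same two regimes, using equivariant topology on a complex of compatible partial allocations. We do not treat arbitrary signs, nor the separate results of \cite{BLV} on objective valuations. Table~\ref{tab} compares the proofs for paths.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Proof & Valuations & Knife positions & Final step\\
\hline
\cite{Iga} & non-decreasing & multiples of $1/2$ & rounding\\
\cite{SL} & non-increasing & multiples of $1/2$ & rounding\\
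\cite{BLV} & non-negative or non-positive & multiples of $1/3$ & rounding\\
\cite{DI} & as allowed by a continuous theorem & real numbers & rounding\\
Here & non-negative or non-positive & integers & take a vertex\\
\hline
\end{tabular}
\caption{Proofs of approximate envy-freeness on a path.}\label{tab}
\end{table}

Several of our ingredients are borrowed. Kuhn's triangulation of the knife positions, and the aim of placing a virtual value between two up-to-one-item values, come from \cite{BCF,Iga,BLV}. Assigning the vertices of a barycentric subdivision to agents according to dimension is part of the Simmons--Su method \cite{Su}. The cyclic shift of colors in Section~\ref{sec:nonpos} is a known device in rent division; see Frick, Houston-Edwards and Meunier \cite{FHM}. The algorithm for part (c) is that of \cite{BLV}, and we include it for completeness. What is new, to our knowledge, is to define virtual values on the faces of the integral triangulation, so that the barycentric subdivision makes rounding unnecessary.

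\section{Model and Definitions}
Write $[k]=\{1,\ldots,k\}$. The agents are $[n]$ and the items are $[m]$. We assume $n\geq2$ and $m\geq1$, as the other cases are trivial. Agent $i$ has a {\em valuation} $v_i:2^{[m]}\to\mathbb{R}$ with $v_i(\emptyset)=0$. An {\em allocation} $(A_1,\ldots,A_n)$ is a partition of $[m]$ into possibly empty bundles, in which agent $i$ receives $A_i$. For running times, evaluating a bundle and comparing two values take constant time.

\paragraph{Classes of Valuations.}
The valuations are {\em non-negative} if $v_i(S)\geq0$ for all $i$ and $S$, and {\em non-positive} if $v_i(S)\leq0$ for all $i$ and $S$. The first class contains the {\em non-decreasing} valuations, for which $S\subseteq S'$ implies $v_i(S)\leq v_i(S')$. The second contains the {\em non-increasing} ones, defined by the reverse inequality.

\section{Non-negative Valuations}\label{sec:nonneg}
We handle envy-freeness and equitability together. The construction and both lemmas of this section make no assumption on signs, and they will be reused in Section~\ref{sec:nonpos}.

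\subsection{Fairness under Path Constraints}
The items lie on a path in the order $1,\ldots,m$. A bundle is {\em connected} if it has the form $\seg{s}{t}=\{k\in[m]:s\leq k\leq t\}$, possibly empty. An allocation is connected if all its bundles are. A {\em trim} of a connected bundle $S$ is $S$ itself, or $S$ without its first item, or $S$ without its last item. The only trim of $\emptyset$ is $\emptyset$. Let
\[
v_i^-(S)=\min\{v_i(S'):S'\text{ is a trim of }S\},\qquad
v_i^+(S)=\max\{v_i(S'):S'\text{ is a trim of }S\}.
\]
A connected allocation is:
\begin{itemize}
\item \EF{} if $v_i^+(A_i)\geq v_i^-(A_j)$ for all $i,j\in[n]$;
\item \EQ{} if $v_i^+(A_i)\geq v_j^-(A_j)$ for all $i,j\in[n]$.
\end{itemize}
These are the notions of \cite{BLV}: any envy, or any inequity, between two agents disappears once at most one end item is deleted from each of their bundles.

\subsubsection*{Sperner's Lemma}
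\begin{theorem}[Sperner \cite{Sperner}]\label{thm:sperner}
Let $\Delta$ be an $(n-1)$-simplex with facets $F_1,\ldots,F_n$. Color the vertices of a triangulation of $\Delta$ with colors in $[n]$ so that, for each $j$, no vertex on $F_j$ has color $j$. Then some $(n-1)$-simplex of the triangulation is fully colored, that is, its $n$ vertices have distinct colors.
\end{theorem}

A {\em cell} of a triangulation $T$ of $\Delta$ is the vertex set of a non-empty simplex of $T$, of any dimension. The {\em barycentric subdivision} of $T$ is again a triangulation of $\Delta$ (see, e.g., \cite[\S15]{Munkres}). Its vertices are the barycenters $\bb_\sigma$ of the cells $\sigma$. Its $(n-1)$-simplices are the sets $\mathrm{conv}(\bb_{\sigma_1},\ldots,\bb_{\sigma_n})$, where $\sigma_1\subset\cdots\subset\sigma_n$ are cells with $|\sigma_i|=i$. We call such a sequence of cells a {\em chain}.

\subsection{\texorpdfstring{\EQ{} and \EF{}}{EQ1P and EF1P} Allocations}

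\paragraph{Triangulation.}
Consider the simplex of knife positions
\[
\Delta=\{\bx\in\mathbb{R}^{n-1}:0\leq x_1\leq\cdots\leq x_{n-1}\leq m\},
\]
and set $x_0=0$ and $x_n=m$. Its facets are $F_j=\{\bx\in\Delta:x_{j-1}=x_j\}$ for $j\in[n]$. An integral point $\bx\in\Delta$ partitions the path into the connected bundles
\[
S_j(\bx)=\seg{x_{j-1}+1}{x_j},\qquad j\in[n].
\]
Let $T$ be Kuhn's triangulation of $\Delta$ with unit step \cite{Kuhn}. Its vertices are the integral points of $\Delta$. The vertices of each of its $(n-1)$-simplices are obtained from the first one by increasing every coordinate by $1$, one coordinate at a time. In particular,
\begin{equation}\label{eq:kuhn}
\text{if $\bx,\by$ belong to the same cell, then $\by-\bx$ or $\bx-\by$ lies in $\{0,1\}^{n-1}$.}
\end{equation}

\paragraph{Virtual Values.}
For a cell $\sigma$ of $T$, define the {\em virtual value} of the $j$-th bundle for agent $i$ as
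\[
\tilde v_i(\sigma,j)=\max_{\by\in\sigma}\,v_i^-(S_j(\by)).
\]

\begin{lemma}\label{lem:sandwich}
For every cell $\sigma$, every $\bx\in\sigma$ and all $i,j\in[n]$,
\[
v_i^-(S_j(\bx))\leq\tilde v_i(\sigma,j)\leq v_i^+(S_j(\bx)).
\]
\end{lemma}
\begin{proof}
The first inequality holds by definition. For the second, let $\by\in\sigma$. We claim that $S_j(\bx)\cap S_j(\by)$ is a trim of both $S_j(\bx)$ and $S_j(\by)$. The claim is symmetric in $\bx$ and $\by$, so by \eqref{eq:kuhn} we may assume for its proof that $x_k\leq y_k\leq x_k+1$ for all $k$. Then
\[
S_j(\bx)\setminus S_j(\by)\subseteq\{x_{j-1}+1\}
\qquad\text{and}\qquad
S_j(\by)\setminus S_j(\bx)\subseteq\{y_j\}.
\]
So the intersection misses at most the first item of $S_j(\bx)$ and at most the last item of $S_j(\by)$, as claimed. Hence, for every $\by\in\sigma$,
\[
v_i^-(S_j(\by))\leq v_i\bigl(S_j(\bx)\cap S_j(\by)\bigr)\leq v_i^+(S_j(\bx)).\qedhere
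\]
\end{proof}

\paragraph{From a Chain to the Allocation.}
Fix one of the two fairness goals, and define the {\em score} of an index $j\in[n]$ at a cell $\sigma$ by
\[
s_j(\sigma)=
\begin{cases}
\tilde v_{|\sigma|}(\sigma,j)&\text{for envy-freeness,}\\
\tilde v_j(\sigma,j)&\text{for equitability.}
\end{cases}
\]
In the first case, agent $i$ evaluates all bundles at the cells with $i$ vertices. In the second, agent $j$ evaluates the $j$-th bundle at all cells. An index is {\em best} for $\sigma$ if it has maximum score at $\sigma$.

\begin{lemma}\label{lem:chain}
Let $\{\bx\}=\sigma_1\subset\cdots\subset\sigma_n$ be a chain, and let $\tau$ be a permutation of $[n]$ such that $\tau(i)$ is best for $\sigma_i$ for every $i$. With the envy-freeness scores, the allocation $A_i=S_{\tau(i)}(\bx)$ is \EF. With the equitability scores, the allocation $A_i=S_i(\bx)$ is \EQ.
\end{lemma}
\begin{proof}
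The point $\bx$ belongs to every cell of the chain, so Lemma~\ref{lem:sandwich} applies to all of them at $\bx$. Let $i,j\in[n]$. For envy-freeness,
\[
v_i^+(A_i)\geq\tilde v_i(\sigma_i,\tau(i))\geq\tilde v_i(\sigma_i,\tau(j))\geq v_i^-(A_j).
\]
For equitability, index $i$ is best for the cell $\sigma=\sigma_{\tau^{-1}(i)}$, and so
\[
v_i^+(A_i)\geq\tilde v_i(\sigma,i)\geq\tilde v_j(\sigma,j)\geq v_j^-(A_j).\qedhere
\]
\end{proof}

\paragraph{Coloring Function.}
It remains to find such a chain. For a cell $\sigma$, let $E(\sigma)=\{j\in[n]:\bb_\sigma\in F_j\}$. No point of $\Delta$ lies on all $n$ facets. Moreover, if $\bb_\sigma\in F_j$, then every $\bx\in\sigma$ lies on $F_j$ and thus has $S_j(\bx)=\emptyset$. Therefore
\begin{equation}\label{eq:boundary}
E(\sigma)\neq[n],\qquad\text{and}\qquad s_j(\sigma)=0\ \text{ for all }j\in E(\sigma).
\end{equation}
Sperner's Lemma applies to the barycentric subdivision of $T$ whenever each $\bb_\sigma$ has a color outside $E(\sigma)$.

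\begin{theorem}\label{thm:nonneg}
Parts (a) and (b) of the Main Theorem hold for non-negative valuations.
\end{theorem}
\begin{proof}
For (b), number the agents in the prescribed order. All scores are non-negative, so by \eqref{eq:boundary} every cell $\sigma$ has a best index outside $E(\sigma)$. Color $\bb_\sigma$ with such an index. Theorem~\ref{thm:sperner} gives a chain $\sigma_1\subset\cdots\subset\sigma_n$ whose barycenters have distinct colors $\tau(1),\ldots,\tau(n)$, and Lemma~\ref{lem:chain} gives the allocation.
\end{proof}

\paragraph{Efficient Computation.}
Once existence is known, the dynamic program of \cite{BLV} finds an \EQ{} allocation. Call a connected allocation {\em ordered} if it has the form $A_i=S_i(\bx)$ for an integral point $\bx\in\Delta$.

\begin{theorem}\label{thm:dp}
If an ordered \EQ{} allocation exists, then one can be found in time $O(n^2m^4)$. Thus part (b) of the Main Theorem implies part (c).
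\end{theorem}
\begin{proof}
A connected allocation is \EQ{} if and only if some number $c$ satisfies
\begin{equation}\label{eq:level}
v_i^-(A_i)\leq c\leq v_i^+(A_i)\qquad\text{for all }i\in[n].
\end{equation}
In that case $c=\min_i v_i^+(A_i)$ works. It thus suffices to try the $O(nm^2)$ numbers $c=v_i(S)$ with $i\in[n]$ and $S$ connected. For each of them, form the directed graph on $\{0,\ldots,n\}\times\{0,\ldots,m\}$ with an arc from $(i-1,s)$ to $(i,t)$ whenever $s\leq t$ and
\[
v_i^-(\seg{s+1}{t})\leq c\leq v_i^+(\seg{s+1}{t}).
\]
The paths from $(0,0)$ to $(n,m)$ correspond exactly to the ordered allocations satisfying \eqref{eq:level}. Building and searching the graph takes $O(nm^2)$ time for each $c$.
\end{proof}

\section{Non-positive Valuations}\label{sec:nonpos}
Empty bundles are now among the most valuable ones, so all best indices of $\sigma$ may lie in $E(\sigma)$. A cyclic shift of the colors restores the boundary condition. Let $\rho$ be the permutation of $[n]$ with $\rho(j)=j+1$ for $j<n$ and $\rho(n)=1$.

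\begin{theorem}\label{thm:nonpos}
Parts (a) and (b) of the Main Theorem hold for non-positive valuations.
\end{theorem}
\begin{proof}
For (b), again number the agents in the prescribed order. Every cell $\sigma$ has a best index $j(\sigma)$ with $\rho(j(\sigma))\notin E(\sigma)$. Indeed, if $E(\sigma)=\emptyset$, any best index will do. Otherwise $E(\sigma)$ is a non-empty proper subset of $[n]$. Since $\rho$ is a single cycle, some $j\in E(\sigma)$ has $\rho(j)\notin E(\sigma)$. This index is best, because its score is $0$ by \eqref{eq:boundary} and no score is positive.

Color $\bb_\sigma$ with $\rho(j(\sigma))$. Theorem~\ref{thm:sperner} gives a chain $\sigma_1\subset\cdots\subset\sigma_n$ whose barycenters have distinct colors. The indices $\tau(i)=j(\sigma_i)$ are then distinct as well, and Lemma~\ref{lem:chain} gives the allocation.
\end{proof}

Theorems~\ref{thm:nonneg}, \ref{thm:dp} and \ref{thm:nonpos} together prove the Main Theorem. We also recover the known guarantees for monotone valuations.

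\begin{corollary}[\cite{Iga,MSVV,BLV,SL}]
If the valuations are all non-decreasing or all non-increasing, then a connected EF1 allocation and a connected EQ1 allocation exist, and the latter can be computed in polynomial time. The single item ignored in a comparison can be taken to be an end item of its bundle.
\end{corollary}
\begin{proof}
We have $v_i^+=v_i$ for non-decreasing valuations and $v_i^-=v_i$ for non-increasing ones. So the inequalities defining \EF{} and \EQ{} need a deletion from only one of the two bundles.
\end{proof}

\begin{remark}
The proof gives slightly more than (a): one agent, chosen in advance, can be made exactly envy-free. Call her agent $1$, and redefine the scores at one-vertex cells as $s_j(\{\bx\})=v_1(S_j(\bx))$. This preserves \eqref{eq:boundary} and the sign of the scores, so both colorings can still be constructed. In Lemma~\ref{lem:chain}, agent $1$ now receives a bundle of maximum true value, and the inequalities for the other agents are unchanged. For monotone goods, this already follows from the secretive-agent theorem of \cite{Iga}.
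\end{remark}

\section{Conclusions}
Connected allocations that are envy-free or equitable up to one good and one chore can be read off directly from the classical Sperner's Lemma, provided that one colors the cells of the integral triangulation. Besides the boundary condition, the existence proof uses just one property of the path: corresponding bundles of adjacent partitions have a common trim. It would be interesting to find other constraints whose feasible partitions admit a triangulation with this property. The argument does not yield EF1 for non-monotone valuations, nor a polynomial-time algorithm for part (a).

\end{document}
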